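# Fluctuations of general subtree counts in conditioned Galton–Watson trees: the sharp central limit theorem and stable limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_n$ count the copies of a fixed plane tree $t$, of maximum outdegree $\Delta\ge2$, in a critical Galton–Watson tree conditioned to have $n$ vertices. Janson proved a law of large numbers when the offspring variable satisfies $\mathbb E\xi^\Delta<\infty$. Rakotoniaina and Ralaivaosaona proved a central limit theorem when $\mathbb E\xi^{2\Delta+1}<\infty$. We show that, for every $t$, the central limit theorem with linear centring and norming $\sqrt n$ holds if and only if $\mathbb E\xi^{2\Delta}<\infty$, and we compute the variance. We also find the limit law for all tails $\mathbb P(\xi>x)\sim cx^{-\alpha}$ with $\Delta<\alpha\le2\Delta$. It is stable of index $\alpha/\Delta$, and the norming has a logarithmic factor determined by the largest antichain of degree-$\Delta$ vertices of $t$.

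## 1. Introduction and results

Trees are rooted and ordered, and degree means outdegree. We write $d_T(v)$ for the degree of $v$ in $T$, and $T^v$ for the fringe subtree formed by $v$ and its descendants.

Let $\xi$ have law $(p_x)_{x\ge0}$, with $\mathbb E\xi=1$, $p_0>0$ and variance $\sigma^2\le\infty$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, with partial sums $S_n$. Let $\mathcal T$ be the Galton–Watson tree with this offspring law, and let $\mathcal T_n$ be $\mathcal T$ conditioned on $|\mathcal T|=n$. Only sizes of positive probability are considered.

A *copy* of a tree $s$ in $T$ is a connected subgraph that is isomorphic to $s$ with the inherited root and order. Let $N_s(T)$ be the number of copies, and $r_s(T)$ the number of copies containing the root of $T$ (*rooted copies*). Thus $N_s(T)=\sum_v r_s(T^v)$. Put
$$m_d=\mathbb E\binom{\xi}{d},\qquad \mu_s=\mathbb E\,r_s(\mathcal T)=\prod_{v\in s}m_{d_s(v)}.$$

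Fix a tree $t$ with vertices $1,\dots,k$, degrees $d_1,\dots,d_k$ and maximum degree $\Delta$. Write $N_n=N_t(\mathcal T_n)$ and $\mu=\mu_t$. We assume throughout that $\Delta\ge2$ and $\mathbb P(\xi\ge\Delta)>0$. Otherwise either $t$ is a path and $N_n=n+O_p(1)$ [11], or $N_n=0$.

### Previous results

Janson [11] proved that $N_n/n\to\mu$ in $L^1$ if $\mathbb E\xi^\Delta<\infty$. He deduced asymptotic normality for bounded $\xi$ from [4] or [10], and conjectured it under a suitable moment condition.

Rakotoniaina and Ralaivaosaona [14] proved this conjecture under the condition $\mathbb E\xi^{2\Delta+1}<\infty$. The case of stars follows from the earlier work [15]. They also proved that the limit is nondegenerate unless the variance stays bounded. In the other direction, they showed that when $\mathbb E\xi^{2\Delta}=\infty$ there is *some* tree of maximum degree $\Delta$ whose count has superlinear variance. They note that their method gives no explicit expression for the limiting variance.

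We know of no previous limit law for the fluctuations of general subtree counts in $\mathcal T_n$ when $\mathbb E\xi^{2\Delta}=\infty$. Stable limits for subtree counts in a different random graph model were obtained in [7].

### New results

For a tree $u$, let $\nu_u$ be the number of ordered pairs of copies of $t$ in $u$ that share a vertex and have union $u$. Only finitely many $\nu_u$ are nonzero, and the corresponding trees $u$ have maximum degree at most $2\Delta$.

**Theorem 1.**

**(a)** If $\mathbb E\xi^{2\Delta}<\infty$, then $\mathbb EN_n=n\mu+o(\sqrt n)$, $\operatorname{Var}N_n=n\gamma^2+o(n)$, and
$$\frac{N_n-n\mu}{\sqrt n}\xrightarrow{d}N(0,\gamma^2),$$
where
$$\gamma^2=\sum_u\nu_u\mu_u-(2k-1)\mu^2-\frac{\mu^2}{\sigma^2}\Big(\sum_{i=1}^k\frac{(d_i+1)m_{d_i+1}}{m_{d_i}}-1\Big)^2. \tag{1.1}$$
If $\xi$ takes at least three values, then $\gamma^2>0$.

**(b)** If $\mathbb E\xi^\Delta<\infty=\mathbb E\xi^{2\Delta}$, then for every $R<\infty$,
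$$\sup_{a\in\mathbb R}\mathbb P\big(|N_n-a|\le R\sqrt n\big)\to0 .$$

**(c)** If $\mathbb E\xi^\Delta=\infty$, then $N_n/n\to\infty$ in probability.

In particular, $(N_n-an)/\sqrt n$ is tight for some constant $a$ if and only if $\mathbb E\xi^{2\Delta}<\infty$.

The next theorem gives rates in Janson's law of large numbers, which is the case $p=1$.

**Theorem 2.** If $1\le p<2$ and $\mathbb E\xi^{p\Delta}<\infty$, then $(N_n-n\mu)/n^{1/p}\to0$ in $L^p$.

An *antichain* is a set of vertices none of which is a strict ancestor of another. Let $w\ge1$ be the largest size of an antichain of degree-$\Delta$ vertices of $t$, and put $\Pi=(\xi_1\cdots\xi_w)^\Delta$.

**Theorem 3.** Suppose that $\mathbb P(\xi>x)$ is regularly varying with index $-\alpha$, where $\Delta<\alpha\le2\Delta$, and put $\beta=\alpha/\Delta$. Suppose also that $\mathbb E\xi^\alpha=\infty$; this assumption is not needed when $w=1$ and $\beta<2$. Define $b_n\to\infty$ and $Z$ as follows.

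- If $\beta<2$, let $n\mathbb P(\Pi>b_n)\to1$, and let $Z$ be the centred stable variable with Lévy measure $\beta x^{-\beta-1}dx$ on $(0,\infty)$.
- If $\beta=2$, let $n\mathbb E[\Pi^2;\Pi\le b_n]\sim b_n^2$, and let $Z$ be standard normal.

Then, with the constant $\kappa\in(0,\infty)$ given by (5.1),
$$\frac{N_n-n\mu}{b_n}\xrightarrow{d}\kappa^{1/\beta}Z .$$

If $\mathbb P(\xi>x)\sim cx^{-\alpha}$, then $\mathbb E\xi^\alpha=\infty$ and $\mathbb P(\Pi>x)\sim c^w(\beta\log x)^{w-1}x^{-\beta}/(w-1)!$ [12, §4]. Theorems 1 and 3 therefore cover every such tail for which the law of large numbers holds:

| Tail exponent | Norming | Limit |
|---|---|---|
| $\alpha>2\Delta$ | $\sqrt n$ | $N(0,\gamma^2)$ |
| $\alpha=2\Delta$ | $\big(c^w n(\log n)^w/w!\big)^{1/2}$ | $N(0,\kappa)$ |
| $\Delta<\alpha<2\Delta$ | $\big(c^w n(\log n)^{w-1}/(w-1)!\big)^{\Delta/\alpha}$ | stable of index $\alpha/\Delta$ |

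For example, the complete $\Delta$-ary tree of height $h$ has $w=\Delta^{h-1}$ and $\kappa=(\Delta!)^{-\beta w}m_\Delta^{(w-1)/(\Delta-1)}$. If all degree-$\Delta$ vertices of $t$ lie on one ancestral line, then $w=1$, however many there are.

## 2. Tools

Constants $c,C>0$ may change from line to line and never depend on $n$. We use three results from [10] and [11]; the numbering is that of the arXiv versions. For a function $f$ on trees, put $F(T)=\sum_vf(T^v)$.

**(J1)** [10, Theorem 1.3] If $f$ is bounded, then $F(\mathcal T_n)/n\to\mathbb Ef(\mathcal T)$ in probability. This allows $\sigma^2=\infty$.

**(J2)** [10, Theorem 1.13] Suppose $\sigma^2<\infty$, and $f$ is bounded and depends only on a fixed number of generations. Then $(F(\mathcal T_n)-n\mathbb Ef(\mathcal T))/\sqrt n$ converges to a centred, possibly degenerate, normal law, together with its mean and variance.

**(J3)** [11, Lemmas 3.1 and 3.2] Suppose $\sigma^2<\infty$. Let $s$ have vertices $1,\dots,j$, and put $H_s(x)=\prod_i\binom{x_i}{d_s(i)}$. For $\ell>j$,
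$$\mathbb E[r_s(\mathcal T);|\mathcal T|=\ell]=\frac{\mathbb E[H_s(\xi_1,\dots,\xi_j)\,q_\ell(S_j-j+1)]}{\ell-j},$$
where $q_\ell(a)=a\,\mathbb P(S_{\ell-j}=\ell-j-a)\le C\min(1,a/\sqrt\ell)$ for $a\ge0$.

Theorem 1(c) follows by applying (J1) to $\min(r_t,K)$ and letting $K\to\infty$, since $\mu=\infty$ in that case. From now on $\mathbb E\xi^\Delta<\infty$, so $\sigma^2<\infty$ and $\mathbb P(|\mathcal T|=\ell)\sim c\ell^{-3/2}$.

Let $s$ have maximum degree at most $\Delta$. By (J3) and dominated convergence,
$$\mathbb E\,r_s(\mathcal T_n)=o(\sqrt n). \tag{2.1}$$
If also $0<\theta\le1$ and $\mathbb E\xi^{\Delta+\theta}<\infty$, then (J3) gives
$$\mathbb E[r_s(\mathcal T);|\mathcal T|=\ell]\le C\ell^{-1-\theta/2}. \tag{2.2}$$

### The conditioned degree sequence

Let $D=(D_1,\dots,D_n)$ be $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=n-1$, with indices read modulo $n$. By the cycle lemma, $D$ has the law of a uniform rotation of the depth-first degree sequence of $\mathcal T_n$. With respect to the i.i.d. law, any $j\le n/2$ coordinates of $D$ have density
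$$\frac{\mathbb P(S_{n-j}=n-1-x_1-\dots-x_j)}{\mathbb P(S_n=n-1)}\le C, \tag{2.3}$$
by the local limit theorem. For fixed $j$ this density tends to $1$ pointwise.

For a function $H$ of $j$ variables, write $\mathbb EH=\mathbb EH(\xi_1,\dots,\xi_j)$. Let $U_n(H)$ be the average of $H(D_{v_1},\dots,D_{v_j})$ over all tuples of distinct indices. It is also the average of the corresponding statistics over all index sets of size $\lfloor n/2\rfloor$. Jensen's inequality, (2.3) and Hoeffding's variance formula for i.i.d. variables [8] therefore give
$$\mathbb E(U_n(H)-\mathbb EH)^2\le C\,\mathbb EH^2/n. \tag{2.4}$$
The same argument gives the bound $O(n^{-2})$ if $H\in L^2$ and every $\mathbb E[H\mid\xi_i]$ is constant. By truncation and (2.3), $U_n(H)\to\mathbb EH$ in $L^1$ whenever $H\in L^1$.

The next lemma is a form of the Le Cam–Holst conditioning method [9].

**Lemma 4.** Let $\zeta_i$ be i.i.d. nonnegative integers with mean $a$, finite positive variance and $\mathbb P(\zeta_1=0)>0$. Let $z_n=na+O(\sqrt n)$ be multiples of their span. Let $\tilde D$ be $(\zeta_1,\dots,\zeta_n)$ conditioned to have sum $z_n$, indexed cyclically.

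Let $y_n$ be a function of $\ell_n=o(n)$ variables, and let $X$ be a Lévy process. Suppose that, whenever $j_n/n\to\lambda\in(0,1)$, the pair
$$\Big(\sum_{i\le j_n}y_n(\zeta_i,\dots,\zeta_{i+\ell_n-1}),\ n^{-1/2}\sum_{i\le j_n}(\zeta_i-a)\Big)$$
converges in law to a pair of independent variables, the first distributed as $X(\lambda)$. Then
$$\sum_{i=1}^ny_n(\tilde D_i,\dots,\tilde D_{i+\ell_n-1})\xrightarrow{d}X(1).$$

*Proof.* Passing to subsequences, we may assume that $(z_n-na)/\sqrt n$ converges. Fix $\lambda\in(2/3,1)$ and let $j_n=\lfloor\lambda n\rfloor$. By the local limit theorem, the first $j_n+\ell_n$ coordinates of $\tilde D$ have density
$$\varphi\Big(n^{-1/2}\sum_{i\le j_n+\ell_n}(\zeta_i-a)\Big)+o(1)$$
with respect to the i.i.d. law. Here $\varphi$ is bounded and continuous, and the error is uniform. The last $\ell_n$ terms change the argument of $\varphi$ by $o_p(1)$.

The density has mean one and is asymptotically independent of the first component of the pair. Hence the sum of the first $j_n$ terms converges to $X(\lambda)$ under the conditioned law too.

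The remaining terms involve at most $n/2$ coordinates. By the analogue of (2.3), the probability that their sum exceeds $\varepsilon$ in absolute value has upper limit at most $C\,\mathbb P(|X(1-\lambda)|\ge\varepsilon)$, with $C$ independent of $\lambda$. Let $\lambda\uparrow1$ and use [2, Theorem 3.2]. ∎

In particular, if $\mathbb Eg(\zeta_1)=\mathbb E\zeta_1g(\zeta_1)=0$ and $\mathbb Eg(\zeta_1)^2<\infty$, then
$$n^{-1/2}\sum_{i=1}^n g(\tilde D_i)\xrightarrow{d}N\big(0,\mathbb Eg(\zeta_1)^2\big). \tag{2.5}$$

## 3. Proofs of Theorems 1(a) and 2

Given $D$, give the labelled vertex $v\in\{1,\dots,n\}$ a row of $D_v$ slots for its children. We count the trees on these vertices by filling one slot at a time, as in Pitman's proof of Cayley's formula [13].

If $e$ slots have been filled so as to form a forest, the next slot can receive the root of any of the $n-e-1$ other components. So the forest has $(n-1-e)!$ completions, and there are $(n-1)!$ trees in all.

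Choose one of these trees uniformly. Every plane tree has $n!$ labellings, so the unlabelled result has the law of $\mathcal T_n$. Writing $(n)_e$ for a falling factorial, we have
$$\mathbb P(\text{a prescribed forest with $e$ filled slots occurs}\mid D)=1/(n-1)_e. \tag{3.1}$$

For a function $h$ of $k$ variables, define
$$N_n[h]=\sum_\phi h\big(D_{\phi(1)},\dots,D_{\phi(k)}\big),\qquad H=hH_t,$$
where $\phi$ runs over the copies of $t$ in $\mathcal T_n$, viewed as embeddings. A potential copy is specified by distinct vertices $v_1,\dots,v_k$ and a choice of $d_i$ slots at each $v_i$. Since $(n)_k/(n-1)_{k-1}=n$, equation (3.1) gives
$$\mathbb E\big[N_n[h]\mid D\big]=nU_n(H). \tag{3.2}$$

**Lemma 5.** For $n\ge4k$ and $1\le p\le2$,
$$\big\|N_n[h]-n\mathbb EH\big\|_p\le Cn^{1/p}\|H\|_p,$$
with $C$ independent of $h$.

*Proof.* For $p=1$, apply (3.2) to $|h|$ and use (2.3). By the Riesz–Thorin theorem, applied to functions $H$ on $\{x:x_i\ge d_i\text{ for all }i\}$, it remains to treat $p=2$.

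Let $a_n$ be the expectation of the product of two values of $H$ on disjoint $k$-tuples of coordinates of $D$. Let $a_n^{ij}$ be the same expectation when entry $i$ of the first tuple and entry $j$ of the second share an index, and there is no other coincidence. By (2.3) and Cauchy–Schwarz, such expectations are $O(\mathbb EH^2)$ for every pattern of coincidences, also with $|H|$ in place of $H$.

By (3.1),
$$\mathbb EN_n[h]^2=\frac{(n)_{2k}}{(n-1)_{2k-2}}a_n+V_n=n(n-2k+1)a_n+V_n,$$
where $V_n$ is the contribution of pairs of copies that share a vertex.

Two such copies with $j$ vertices in total fill exactly $j-1$ slots, because their union is a tree. Each of the finitely many coincidence patterns therefore contributes at most $C\,\mathbb EH^2\,(n)_j/(n-1)_{j-1}$ in absolute value. Hence $|V_n|\le Cn\mathbb EH^2$.

Counting pairs of tuples also gives
$$n^2\mathbb EU_n(H)^2=(n^2-k^2n)a_n+n\sum_{i,j}a_n^{ij}+O(\mathbb EH^2).$$
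Subtracting and using (3.2), we obtain
$$\mathbb E\big(N_n[h]-nU_n(H)\big)^2=V_n+n(k-1)^2a_n-n\sum_{i,j}a_n^{ij}+O(\mathbb EH^2). \tag{3.3}$$
This is $O(n\mathbb EH^2)$, and (2.4) completes the proof. ∎

Let $h_K(x)=\mathbf 1\{\max_ix_i\le K\}$. If $1\le p\le 2$ and $\mathbb E\xi^{p\Delta}<\infty$, then $H_t\in L^p$, and Lemma 5 gives
$$\lim_{K\to\infty}\sup_{n\ge4k}n^{-1/p}\Big\|(N_n-n\mu)-\big(N_n[h_K]-n\mathbb E(h_KH_t)\big)\Big\|_p=0. \tag{3.4}$$

**Proof of Theorem 2.** For fixed $K$, Lemma 5 shows that $N_n[h_K]-n\mathbb E(h_KH_t)$ has $L^2$ norm $O(\sqrt n)=o(n^{1/p})$. Now use (3.4). ∎

For the rest of the paper put
$$f_d(x)=\frac1{m_d}\binom xd-1,\qquad \psi(x)=\mu\sum_{i=1}^kf_{d_i}(x).$$
Note that $\mathbb Ef_d(\xi)=0$.

**Proof of Theorem 1(a).** Take $h=1$ in (3.3). By (2.3) and dominated convergence,
$$a_n\to\mu^2,\qquad\sum_{i,j}a_n^{ij}\to k^2\mu^2+\mathbb E\psi(\xi)^2 .$$
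Also $V_n=\sum_u\nu_u\mathbb EN_u(\mathcal T_n)$, and $\mathbb EN_u(\mathcal T_n)/n\to\mu_u<\infty$ by (3.2) applied to $u$. Hence
$$n^{-1}\mathbb E\big(N_n-nU_n(H_t)\big)^2\to\sum_u\nu_u\mu_u-(2k-1)\mu^2-\mathbb E\psi(\xi)^2. \tag{3.5}$$

The kernel $H_t(x)-\mu-\mu\sum_if_{d_i}(x_i)$ has vanishing one-variable projections. By the remark after (2.4), $n(U_n(H_t)-\mu)-\sum_v\psi(D_v)$ is bounded in $L^2$. Put
$$\tilde\psi(x)=\psi(x)-(x-1)\,\mathbb E[\xi\psi(\xi)]/\sigma^2 .$$
Since $\sum_v(D_v-1)=-1$, replacing $\psi$ by $\tilde\psi$ changes the sum by a constant.

By (2.5), $n^{-1/2}\sum_v\tilde\psi(D_v)$ converges to $N(0,\mathbb E\tilde\psi(\xi)^2)$. Its square is uniformly integrable: split the sum into three parts, and use (2.3) and the corresponding fact for i.i.d. sums. Therefore
$$n\,\mathbb E(U_n(H_t)-\mu)^2\to\mathbb E\tilde\psi(\xi)^2=\mathbb E\psi(\xi)^2-\mathbb E[\xi\psi(\xi)]^2/\sigma^2. \tag{3.6}$$

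The identities $x\binom xd=(d+1)\binom x{d+1}+d\binom xd$ and $\sum_id_i=k-1$ give
$$\mathbb E[\xi\psi(\xi)]=\mu\Big(\sum_i(d_i+1)m_{d_i+1}/m_{d_i}-1\Big).$$
By (3.2), adding (3.5) and (3.6) now shows that $\mathbb E(N_n-n\mu)^2/n\to\gamma^2$, with $\gamma^2$ as in (1.1).

The functional $N_n[h_K]$ satisfies the hypotheses of (J2). Call its limiting variance $\gamma_K^2$. By (3.4) with $p=2$, $\gamma_K\to\gamma$, and the central limit theorem follows from [2, Theorem 3.2]. Boundedness in $L^2$ then gives $\mathbb EN_n=n\mu+o(\sqrt n)$, and hence the variance asymptotics.

Finally, $\gamma^2\ge\mathbb E\tilde\psi(\xi)^2$. If $\xi$ takes at least three values, its support contains points $0<x<y$ with $y\ge\Delta$. For $d\ge1$ we have $\binom xd/x\le\binom yd/y$, with strict inequality for $d=\Delta$. So $\psi$ is not affine on $\{0,x,y\}$, and $\mathbb E\tilde\psi(\xi)^2>0$. ∎

## 4. Proof of Theorem 1(b)

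Assume $\mathbb E\xi^\Delta<\infty=\mathbb E\xi^{2\Delta}$. Call a sequence $Y_n$ *spread* if $\sup_a\mathbb P(|Y_n-a|\le R\sqrt n)\to0$ for every $R$. This property is preserved by adding $o_p(\sqrt n)$, and it implies $\operatorname{Var}Y_n/n\to\infty$.

**Step 1: $nU_n(H_t)$ is spread.** Let $X_x=\#\{v:D_v=x\}$. Fix a large $K$, and let $\mathcal G$ be the $\sigma$-field generated by the positions and values of the coordinates of $D$ that exceed $K$.

Split the sum defining $U_n(H_t)$ according to which entries of the tuple exceed $K$. Each part is a sum over large entries times a sum over small entries. Consequently
$$U_n(H_t)=P_n(X_0/n,\dots,X_K/n)$$
for a polynomial $P_n$ of degree at most $k$ with $\mathcal G$-measurable coefficients.

The normalised sums over large entries converge by the $L^1$ law for $U_n$. The requirement that the small entries have distinct indices changes the coefficients of the other factor by $O(1/n)$. So the coefficients of $P_n$ converge in probability to those of
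$$P(y)=\prod_{i=1}^k\Big(\sum_{x\le K}\binom x{d_i}y_x+\mathbb E\Big[\binom\xi{d_i};\xi>K\Big]\Big).$$
At $y=(p_0,\dots,p_K)$ we have $\partial P/\partial y_x=\psi(x)+k\mu$. By (2.4), $X_x-np_x=O_p(\sqrt n)$.

Let $\psi_K(x)=(\psi(x)-a_K-a_K'x)\mathbf 1\{x\le K\}$, with the constants chosen so that $\mathbb E\psi_K(\xi)=\mathbb E\xi\psi_K(\xi)=0$. The number $n'$ and the sum $z'$ of the small coordinates are $\mathcal G$-measurable. Taylor's formula therefore gives
$$nU_n(H_t)=A_n+\sum_v\psi_K(D_v)+o_p(\sqrt n),$$
with $A_n$ measurable with respect to $\mathcal G$.

Given $\mathcal G$, the small coordinates are i.i.d. copies of $(\xi\mid\xi\le K)$ conditioned to have sum $z'$. Moreover $n'/n\to\mathbb P(\xi\le K)$ in probability, and $z'-n'\mathbb E[\xi\mid\xi\le K]=O_p(\sqrt n)$. Since (2.5) holds for every admissible sequence of endpoints, the conditional law of $n^{-1/2}\sum_v\psi_K(D_v)$ converges in probability to $N(0,s_K^2)$, where $s_K^2=\mathbb E\psi_K(\xi)^2$. Thus
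$$\limsup_n\sup_a\mathbb P\big(|nU_n(H_t)-a|\le R\sqrt n\big)\le R/s_K .$$

It remains to show that $s_K\to\infty$. If $s_K$ were bounded along a subsequence, evaluation at two support points would show that $a_K$ and $a_K'$ are bounded along it. Fatou's lemma would then give $\psi(\xi)-a-a'\xi\in L^2$ for some $a,a'$. This is impossible, since $\psi$ is a polynomial of degree $\Delta\ge2$.

**Step 2: a variance bound for shielded trees.** The rest of the proof resamples fringe subtrees below a fixed top, a device used for nondegeneracy in [15] and [14].

Choose $q\ge2$ with $p_q>0$, and let $l$ be the height of $t$. Take a path of $l$ vertices of degree $q$, each the first child of the previous one. Graft a tree $T$ at the first child of the last vertex, and make all other children leaves. Call the result $T^\sharp$, and call $T$ its *core*.

If $T^\sharp$ is a fringe subtree of a larger tree, then every copy of $t$ that meets the core lies inside $T^\sharp$. Also
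$$0\le N_t(T^\sharp)-N_t(T)\le C+C\sum_{i=1}^k r_{t^i}(T).$$
By (2.1) and (3.2), $\mathbb E[N_t(\mathcal T_n^\sharp)\mid D]=nU_n(H_t)+o_p(\sqrt n)$. This is spread by Step 1. Since conditional expectation does not increase variance,
$$\chi_L:=\inf_{\ell\ge L/3}\ell^{-1}\operatorname{Var}N_t(\mathcal T_\ell^\sharp)\to\infty\qquad(L\to\infty).$$

**Step 3: $N_n$ is spread.** Fix a large $L$. Call a fringe subtree of $\mathcal T_n$ *good* if it has the form $T^\sharp$, has size in $(L/2,L]$, and the fringe subtree at its parent has size greater than $L$. Good subtrees are disjoint.

We have $\mathbb P(\mathcal T=T^\sharp)=c\,\mathbb P(\mathcal T=T)$. So, with probability at least $cL^{-1/2}$, the tree $\mathcal T$ has the form $T^\sharp$ and size in $(L/2,L]$. If the first two branches at a vertex of degree $q$ both have this property, then both are good. By (J1), with probability tending to one there are at least $cn/L$ good subtrees, where $c$ does not depend on $L$.

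Condition on the positions and sizes of the cores of the good subtrees, and on the tree outside those cores. Replacing the cores by other trees of the same sizes preserves these data. The cores $T_j$ are therefore independent conditioned Galton–Watson trees, and
$$N_n=\text{constant}+\sum_jN_t(T_j^\sharp).$$

The summands are bounded in terms of $L$. With probability tending to one, the total conditional variance is at least $(cn/L)(L/3)\chi_L$. The Berry–Esseen inequality gives
$$\limsup_n\sup_a\mathbb P\big(|N_n-a|\le R\sqrt n\big)\le CR/\sqrt{\chi_L}.$$
Let $L\to\infty$. ∎

## 5. Proof of Theorem 3

We expand $r_t-\mu$ as a sum over the antichains of $t$. We then discard the terms in which an ancestor of the antichain has large degree. What remains is a sum over blocks of the tree, and these blocks are i.i.d. before conditioning.

### 5.1 Frames and the constant $\kappa$

A *frame* $\tau=(s,M)$ is a finite tree $s$ with a nonempty set $M$ of marked leaves, such that every internal vertex has a marked descendant. Put
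$$\pi(\tau)=\prod_{v\text{ internal}}p_{d_s(v)},$$
and let $\deg\tau$ be the maximum degree of $s$.

Say that $\tau$ *occurs* at the root of $T$, written $\tau\preceq T$, if $T$ is obtained by grafting trees onto the leaves of $s$. Then $\mathbb P(\tau\preceq\mathcal T)=\pi(\tau)$, and on this event the grafted trees are independent copies of $\mathcal T$. Call $\tau$ *reduced* if its root is the last common ancestor of $M$. A reduced frame with one mark is a single vertex.

Let $\mathcal T^*$ be Aldous's extended fringe tree [1], built as follows. Start from $\mathcal T$ with root $v_0$, and add ancestors $v_1,v_2,\dots$. Independently for each $j\ge1$, the vertex $v_j$ has $x$ children and $v_{j-1}$ is the $i$th of them with probability $p_x$, for $1\le i\le x$. All other children receive independent copies of $\mathcal T$. Let $\mathcal T^*_\tau$ be $\mathcal T^*$ conditioned on $\tau$ occurring at $v_0$.

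Let $\mathcal A$ be the family of antichains consisting of $w$ degree-$\Delta$ vertices of $t$. For $A\in\mathcal A$, let $t[A]$ be $t$ with the strict descendants of $A$ removed, and put
$$\omega_A=(\Delta!)^{-w}\prod_{j\notin t[A]}m_{d_j}.$$
For a reduced frame $\tau=(s,M)$ with $w$ marks, define
$$W_\tau=\sum_{A\in\mathcal A}\omega_A\,\#\{\text{copies of }t[A]\text{ in }\mathcal T^*_\tau\text{ that map }A\text{ onto }M\}.$$
Finally, put
$$\kappa=\sum_{\tau\text{ reduced},\ |M|=w}\pi(\tau)\,\mathbb EW_\tau^\beta. \tag{5.1}$$
Some $q\ge\Delta$ has $p_q>0$, so such copies occur with positive probability and $\kappa>0$. Finiteness is proved in Lemma 8.

### 5.2 Facts about regular variation

Write $G_j(x)=\mathbb P((\xi_1\cdots\xi_j)^\Delta>x)$ and $G=G_w$. Each $G_j$ is regularly varying with index $-\beta$ [5]. If $w\ge2$, Fatou's lemma gives
$$\liminf_{x\to\infty}G_{j+1}(x)/G_j(x)\ge\mathbb E\xi^\alpha=\infty,$$
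so $G_j=o(G)$ for $j<w$.

We use Breiman's lemma [12, §4]: if $X\ge0$ has a regularly varying tail of index $-\beta$, and $\Theta$ is independent of $X$ with a finite absolute moment of order greater than $\beta$, then
$$\mathbb P(\Theta X>x)/\mathbb P(X>x)\to\mathbb E\Theta_+^\beta .$$
Together with Markov's inequality, it gives the following.

**(R)** A product $\prod_i\xi_i^{a_i}$ with $0\le a_i\le\Delta$ has tail $O(G)$ if at most $w$ of the exponents equal $\Delta$. It has tail $o(G)$ if fewer than $w$ of them do.

For fixed $K$, the same holds for independent variables $\eta_i$ distributed as $(\xi\mid\xi>K)$. Moreover $\mathbb P(\Pi>x,\ \min_{i\le w}\xi_i\le K)=o(G(x))$, so
$$\mathbb P\big((\eta_1\cdots\eta_w)^\Delta>x\big)\sim G(x)/\mathbb P(\xi>K)^w. \tag{5.2}$$

Fix $\rho>\beta$ with $1+\rho(\Delta-1)<\alpha$. This is possible because $\beta>1$. Potter's bounds and Karamata's theorem [3] give
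$$G(x/g)\le Cg^\rho G(x)\qquad(x>0,\ g\ge1), \tag{5.3}$$
$$n\mathbb E\min(\Pi,b_n)^2\le Cb_n^2,\qquad n\mathbb E[\Pi;\Pi>b_n]\le Cb_n. \tag{5.4}$$
Also $b_n=n^{1/\beta+o(1)}$, and $b_n/\sqrt n\to\infty$ because $\mathbb E\Pi^2=\infty$.

### 5.3 The antichain expansion

For a nonempty antichain $A$ of $t$, let $I(A)$ be the set of its strict ancestors. Let $t_A$ consist of the root and all children of vertices in $I(A)$. The vertices of $A$ are leaves of $t_A$. Put $c_A=\mu/\prod_{i\in I(A)}m_{d_i}$.

**Lemma 6.** For every finite tree $T$,
$$r_t(T)=\mu+\sum_{A\ne\emptyset}c_A\sum_\phi\prod_{a\in A}f_{d_a}\big(d_T(\phi(a))\big), \tag{5.5}$$
where $\phi$ runs over the rooted copies of $t_A$ in $T$.

*Proof.* We use induction on the height of $t$. The case of one vertex holds because $f_0=0$. Let $t$ have branches $t_1,\dots,t_d$, and let $T$ have branches $T_1,\dots,T_x$. Then
$$\frac{r_t(T)}{\mu_t}=\frac1{m_d}\sum_{i_1<\dots<i_d}\ \prod_{j=1}^d\frac{r_{t_j}(T_{i_j})}{\mu_{t_j}}.$$
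Expand each factor by the induction hypothesis. Choosing the constant term in every factor gives $\binom xd/m_d=1+f_d(x)$. This accounts for the constant in (5.5) and for the antichain consisting of the root. The other choices give exactly the terms of the nonempty antichains that avoid the root. ∎

Since $|f_d(x)|\le1+\binom xd/m_d$, we also have
$$\text{the sum of the absolute values of the terms in (5.5)}\ \le\ C\sum_sr_s(T), \tag{5.6}$$
where $s$ runs over the subtrees of $t$ that contain its root.

We next group the terms by the frame spanned by $M=\phi(A)$. This frame consists of the root and all children of strict ancestors of $M$. For $\tau=(s,M)$, let $g_A(\tau)$ be the number of rooted copies of $t_A$ in $s$ that map $A$ onto $M$. List $A=\{a_1,\dots,a_r\}$ and $M$ in depth-first order, and put $F_A(x)=\prod_jf_{d_{a_j}}(x_j)$. Then
$$r_t(T)-\mu=\sum_{A\neq\emptyset}c_A\sum_{\tau:\,g_A(\tau)\ge1}\mathbf 1\{\tau\preceq T\}\,g_A(\tau)F_A(d_T(M)). \tag{5.7}$$

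For $i\in I(A)$, let $e_i\ge1$ be the number of children of $i$ in $A\cup I(A)$. A frame with $g_A(\tau)\ge1$ is specified by a degree $x_i$ and a choice of $e_i$ children for each $i\in I(A)$. It satisfies $g_A(\tau)\le\prod_ix_i^{d_i-e_i}$. Therefore
$$\sum_\tau\pi(\tau)g_A(\tau)^\rho\le\prod_{i\in I(A)}\mathbb E\xi^{e_i+\rho(d_i-e_i)}<\infty, \tag{5.8}$$
since each exponent is at most $1+\rho(\Delta-1)<\alpha$.

Write $r_t-\mu=Y_K+R_K$, where $Y_K$ collects the terms of (5.7) with $\deg\tau\le K$.

### 5.4 The remainder is negligible

**Lemma 7.** $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\,b_n^{-1}\,\mathbb E\Big|\sum_{v\in\mathcal T_n}R_K(\mathcal T_n^v)\Big|=0.$

*Proof.* Fix $A$, and let $Y(T)$ be the inner sum in (5.7), restricted to $\deg\tau>K$. Put
$$\varepsilon_K=\sum_{\deg\tau>K}\pi(\tau)g_A(\tau)^\rho .$$
By (5.8), $\varepsilon_K\to0$. The constants in this proof do not depend on $K$.

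*The unconditioned forest.* Let $T_i$ be the tree whose depth-first degree sequence is an initial segment of $\xi_i,\xi_{i+1},\dots$. It is the fringe subtree at the $i$th vertex of a Galton–Watson forest, and it has the law of $\mathcal T$. We claim that
$$\mathbb E\Big|\sum_{i\le m}Y(T_i)\Big|\le Cb_n\big(\varepsilon_K+\sqrt{\varepsilon_K}\big)\qquad(m\le n). \tag{5.9}$$

Let $E_j$ integrate out the $j$th variable against the law of $\xi$, and let $Q=\prod_{j=1}^r(\mathrm{Id}-E_j)$. This operator has norm at most $1$ on $L^2$ and at most $2^r$ on $L^1$. Also $QF_A=F_A$. With $g=g_A(\tau)$, write $gF_A=F_\tau'+F_\tau''$, where
$$F'_\tau=Q\big(gF_A\mathbf 1\{g|F_A|\le b_n\}\big),\qquad F''_\tau=Q\big(gF_A\mathbf 1\{g|F_A|>b_n\}\big).$$

The antichain $A$ has at most $w$ vertices of degree $\Delta$. So (R) and (5.3) give $\mathbb P(g|F_A|>x)\le Cg^\rho G(x)$ for all $x>0$. By (5.4),
$$n\mathbb E(F'_\tau)^2\le Cg^\rho b_n^2,\qquad n\mathbb E|F''_\tau|\le Cg^\rho b_n .$$
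The terms $F''_\tau$ therefore contribute at most $Cb_n\varepsilon_K$ to (5.9). To prove (5.9), it now suffices to show that the bounded variables
$$X_{i,\tau}=\mathbf 1\{\tau\preceq T_i\}\,F'_\tau(d_{T_i}(M))$$
are pairwise orthogonal. There are two cases.

First take the same $i$ and two different frames, with marked sets $M$ and $M'$. Realise $T_i$ using independent degrees on the Ulam–Harris tree. If $M=M'$, the two frames cannot both occur. Otherwise, take a deepest vertex $u$ of $M\triangle M'$. Since $M$ and $M'$ are antichains, $u$ is not a strict ancestor of any vertex of $M\cup M'$. Its degree therefore enters the product only as one argument of one function $F'$. Integrating it out gives zero.

Next take $i\ne i'$. Consider the event that $\tau\preceq T_i$ and its last marked vertex is vertex $j$ of the forest. This event and the other marked degrees are determined by $\xi_1,\dots,\xi_{j-1}$. The restriction of $X_{i,\tau}$ to this event is thus a function of $\xi_1,\dots,\xi_j$ with conditional mean zero given $\xi_1,\dots,\xi_{j-1}$. So restrictions with different $j$ are orthogonal. The same $j$ cannot occur for both $i$ and $i'$, because the last marked vertex lies at a fixed depth below the root of its frame, namely the depth of $a_r$ in $t$. This proves (5.9).

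*Large fringe subtrees.* Choose $\theta\in(0,1]$ with $\Delta+\theta<\alpha$ and $n^{1-\theta/2}=o(b_n)$. If $\beta=2$, take $\theta=1$. If $\beta<2$, take
$$2(\alpha-\Delta)/\alpha<\theta<\min(1,\alpha-\Delta),$$
which is possible because $2<\alpha<2\Delta$.

By (5.6) and (2.2), $\mathbb E[|Y(\mathcal T)|;|\mathcal T|=\ell]\le C\ell^{-1-\theta/2}$. Hence deleting the terms with $|T_i|>n/4$ changes the left side of (5.9) by $O(n^{1-\theta/2})$.

In $\mathcal T_n$, the cyclic representation by $D$ shows that fringe subtrees of size greater than $n/4$ contribute at most
$$\sum_{n/4<\ell\le n}n\,\frac{\mathbb P(S_{n-\ell}=n-\ell)}{\mathbb P(S_n=n-1)}\,\mathbb E[|Y(\mathcal T)|;|\mathcal T|=\ell]\le Cn^{-\theta/2}\sum_{\ell\le n}\sqrt{\frac{n}{n-\ell+1}}$$
in $L^1$. This is also $O(n^{1-\theta/2})=o(b_n)$.

*Small fringe subtrees.* The remaining sum over $\mathcal T_n$ is distributed as a cyclic sum of functions of at most $n/4$ consecutive coordinates of $D$. Split it into five arcs of length at most $n/4$. Each part involves at most $n/2$ coordinates. By (2.3) and (5.9), each part has $L^1$ norm at most $Cb_n(\varepsilon_K+\sqrt{\varepsilon_K})+o(b_n)$. ∎

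### 5.5 Blocks

Fix $K$, and call a vertex *big* if its degree exceeds $K$. Delete all edges from big vertices to their children. The resulting components are the *blocks*. Each vertex of a block is labelled by its original degree, and the big vertices are leaves of their blocks.

Let $B$ be the root block of $\mathcal T$. Its underlying tree is a Galton–Watson tree with the bounded subcritical offspring variable $\xi\mathbf 1\{\xi\le K\}$. Thus $|B|$ has an exponential tail, and $\mathbb E|B|=1/\mathbb E[\xi;\xi>K]$.

The value $Y_K(T)$ depends only on the labelled root block of $T$. So we may define
$$\Phi(B)=\sum_{v\in B}Y_K(B^v).$$

**Lemma 8.** The constant $\kappa$ is finite. There are constants $\kappa_K^\pm\ge0$ such that
$$\mathbb P(\pm\Phi(B)>x)/G(x)\to\kappa_K^\pm\,\mathbb E|B|\qquad(x\to\infty).$$
Moreover $\kappa_K^+\to\kappa$ and $\kappa_K^-\to0$ as $K\to\infty$.

*Proof.* *The tail for a fixed shape.* Condition on the shape of $B$, including its set of big vertices. Their labels $\eta_u$ are independent copies of $(\xi\mid\xi>K)$.

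By (5.5), $\Phi(B)$ is a polynomial in these labels, of degree at most $\Delta$ in each. No monomial has more than $w$ exponents equal to $\Delta$. Write
$$\Phi(B)=\sum_MX_M+X_0,\qquad X_M=\Theta_M\prod_{u\in M}\eta_u^\Delta .$$
Here $M$ runs over the sets of $w$ big vertices, and $\Theta_M$ is a polynomial of degree at most $\Delta-1$ in each of the other labels. Every monomial of $X_0$ has fewer than $w$ exponents equal to $\Delta$.

By (R), $|X_0|$ has tail $o(G)$. So does $\min(|X_M|,|X_{M'}|)$ for $M\ne M'$, since
$$|X_MX_{M'}|^{1/2}\le C\prod_{u\in M\cap M'}\eta_u^\Delta\prod_{u\notin M\cap M'}\eta_u^{\Delta-1/2}.$$
Fix $\varepsilon>0$. Outside an event of probability $o(G(x))$, we thus have $|X_0|\le\varepsilon x$, and at most one $|X_M|$ exceeds $\varepsilon x$. Apply Breiman's lemma and (5.2) to each $X_M$, and let $\varepsilon\to0$. This gives, conditionally on the shape,
$$\frac{\mathbb P(\pm\Phi(B)>x)}{G(x)}\to\mathbb P(\xi>K)^{-w}\,\mathbb E\sum_M(\pm\Theta_M)_+^\beta. \tag{5.10}$$

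The polynomial $\Phi(B)$ is a sum of at most $C_K|B|$ monomials. Each involves at most $k$ variables and has coefficient bounded by $C_K$. By (R) and (5.3), the conditional ratio in (5.10) is at most $C_K|B|^{1+\rho}$. By dominated convergence, (5.10) also holds unconditionally.

*Rewriting the limit.* Let $\tau=(s,M)$ be a reduced frame with $w$ marks. Apply (5.5) at every vertex of $\mathcal T^*_\tau$. Keep the finitely many terms in which the degree-$\Delta$ vertices of the antichain are mapped onto $M$. In each of them, replace the $w$ factors $f_\Delta$ by their leading coefficient $(\Delta!\,m_\Delta)^{-1}$.

Let $W_\tau^K$ be the sum of those modified terms whose frames have degree at most $K$. Let $\overline W_\tau$ be the sum of the absolute values of all the modified terms. Neither depends on the degrees of the vertices in $M$.

For a possible labelled block $b$ and a vertex $v\in b$, the construction of $\mathcal T^*$ gives
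$$\mathbb P\big((\text{block of }v_0,\,v_0)=(b,v)\big)=\mathbb P(B=b)\,\mathbb E[\xi;\xi>K]=\mathbb P(B=b)/\mathbb E|B| .$$
The factor $\mathbb E[\xi;\xi>K]$ is the probability that the parent of the root of the block is big.

Group the sets $M$ in (5.10) by their last common ancestor $v$, and use this identity to place $v$ at $v_0$. Then group them by the reduced frame $\tau$ that they span, which has $\deg\tau\le K$. This frame occurs at $v_0$ with all its marks big with probability $\pi(\tau)\mathbb P(\xi>K)^w$. On that event $\Theta_M=W_\tau^K$. Hence the limit in (5.10) is $\kappa_K^\pm\mathbb E|B|$, where
$$\kappa_K^\pm=\sum_{\substack{\tau\text{ reduced},\ |M|=w\\ \deg\tau\le K}}\pi(\tau)\,\mathbb E(\pm W_\tau^K)_+^\beta. \tag{5.11}$$

*Letting $K\to\infty$.* Fix $A\in\mathcal A$, and let $\Lambda$ be the set of leaves of $t_A$ outside $A$. By maximality of $w$, each $t^j$ with $j\in\Lambda$ has maximum degree less than $\Delta$. The antichains whose set of degree-$\Delta$ vertices is $A$ are exactly the unions of $A$ with arbitrary, possibly empty, antichains of these trees $t^j$.

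Fix a copy $\phi$ of $t_A$ that maps $A$ onto $M$. By Lemma 6 applied to each $t^j$, the modified terms extending $\phi$ sum to
$$\omega_A\prod_{j\in\Lambda}r_{t^j}\big((\mathcal T_\tau^*)^{\phi(j)}\big).$$
Summing over $\phi$ and $A$ gives $W_\tau$. Hence $W^K_\tau\to W_\tau\ge0$ almost surely.

It remains to find a dominating bound. For every tree $s'$ of maximum degree less than $\Delta$, Minkowski's inequality and induction give
$$\|r_{s'}(\mathcal T)\|_\beta\le\prod_{v\in s'}\Big\|\binom{\xi}{d_{s'}(v)}\Big\|_\beta<\infty .$$
The root of $\phi$ must be $v_l$, where $l$ is the depth in $t$ of the last common ancestor of $A$. Condition on the frame $\tau'$ spanned by $M$ at $v_l$. This frame determines $\tau$ and has probability $\pi(\tau')/\pi(\tau)$.

There are $g_A(\tau')$ choices of $\phi$. For each of them, the trees at $\phi(j)$, $j\in\Lambda$, are independent copies of $\mathcal T$. By (5.6) applied to each $t^j$, the sum of the absolute values of the terms extending $\phi$ has conditional $L^\beta$ norm at most $C$. Minkowski's inequality and (5.8) now give
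$$\sum_\tau\pi(\tau)\,\mathbb E\overline W_\tau^{\,\beta}\le C\sum_{A\in\mathcal A}\sum_{\tau'}\pi(\tau')g_A(\tau')^\beta<\infty .$$
So $\kappa<\infty$, and dominated convergence in (5.11) finishes the proof. ∎

### 5.6 Completion of the proof

Let $Z(\cdot)$ and $Z'(\cdot)$ be independent Lévy processes, each distributed as $Z$ at time $1$. Fix $K$ large enough that $\kappa_K^+>0$, and put
$$Z_K=(\kappa_K^+)^{1/\beta}Z-(\kappa_K^-)^{1/\beta}Z' .$$
We show that
$$b_n^{-1}\sum_{v\in\mathcal T_n}Y_K(\mathcal T_n^v)\xrightarrow{d}Z_K(1). \tag{5.12}$$

*A cyclic representation.* List the vertices of a tree block by block. Use depth-first order inside each block, and take the blocks in the depth-first order of their roots. Every vertex is listed after its parent, and the next vertex is determined by the degrees already listed.

This listing is therefore a bijection from trees of size $n$ to sequences with sum $n-1$ satisfying $x_1+\dots+x_j\ge j$ for $j<n$. It preserves the multiset of degrees. By the cycle lemma, a uniform rotation of the list for $\mathcal T_n$ has the law of $D$.

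For a sequence $x$, let $B_i(x)$ be the labelled block whose depth-first list of labels is an initial segment of $x_i,x_{i+1},\dots$. Then
$$\sum_{v\in\mathcal T_n}Y_K(\mathcal T_n^v)\overset d=\sum_{i=1}^nY_K(B_i(D)).$$
By the exponential tail of $|B|$ and (2.3), with probability tending to one all the $B_i(D)$ and $B_i(\xi)$ with $i\le n$ have size at most $\sqrt n$. So we may use Lemma 4 with $\ell_n=\lfloor\sqrt n\rfloor$, and ignore this truncation when checking its hypothesis.

*The i.i.d. sequence.* The sequence $(\xi_i)$ splits into consecutive i.i.d. copies of $B$. Write $\Phi=\Phi(B)$ for the first of them, and put $\Psi=\sum_{i\le|B|}(\xi_i-1)$. Wald's identities show that $\Psi$ is centred with finite variance.

The event $\{|B|\ge i\}$ is independent of $B_i(\xi)$. Also $\mathbb EY_K(\mathcal T)=0$, by (5.7) and $\mathbb EF_A=0$. Hence
$$\mathbb E\Phi=\mathbb E|B|\,\mathbb EY_K(\mathcal T)=0 .$$

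Let $(\Phi_l,\Psi_l)$ be the pairs belonging to successive blocks, and let $J_n=\lfloor\lambda n/\mathbb E|B|\rfloor$. Lemma 8 and the classical theorem on domains of attraction [6, §XVII.5] give
$$b_n^{-1}\sum_{l\le J_n}\Phi_l\xrightarrow{d}Z_K(\lambda).$$
For $\beta=2$, we use here that Lemma 8 and $\mathbb E\Pi^2=\infty$ imply
$$\mathbb E[\Phi^2;|\Phi|\le x]\sim(\kappa_K^++\kappa_K^-)\,\mathbb E|B|\,\mathbb E[\Pi^2;\Pi\le x].$$

The sum $n^{-1/2}\sum_{l\le J_n}\Psi_l$ has a normal limit. To see that the two limits are independent, fix real $u,u'$ and put
$$\chi=e^{iu\Phi/b_n}-1,\qquad\chi'=e^{iu'\Psi/\sqrt n}-1 .$$
Both $n\mathbb E\chi$ and $n\mathbb E\chi'$ converge, and $n\mathbb E|\chi|^2=-2n\operatorname{Re}\mathbb E\chi=O(1)$. Splitting according to whether $|\Phi|\le L$ and using Cauchy–Schwarz gives
$$n\mathbb E|\chi\chi'|\le CL\sqrt n/b_n+C\,\mathbb E[\Psi^2;|\Phi|>L]^{1/2}.$$
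Letting $n\to\infty$ and then $L\to\infty$ shows that $n\mathbb E|\chi\chi'|\to0$. So the joint characteristic function $(1+\mathbb E\chi+\mathbb E\chi'+\mathbb E\chi\chi')^{J_n}$ factorises in the limit.

Now let $j_n/n\to\lambda$. The number of blocks completed by time $j_n$ is $J_n+o_p(n)$. By Ottaviani's maximal inequality, using this random number in place of $J_n$ changes both normalised sums by $o_p(1)$.

The block covering position $j_n$ equals a given labelled block $b$ with probability at most $|b|\,\mathbb P(B=b)$. It is therefore tight, and contributes $O_p(1)$ to both unnormalised sums. This verifies the hypothesis of Lemma 4 and proves (5.12).

Finally,
$$N_n-n\mu=\sum_vY_K(\mathcal T_n^v)+\sum_vR_K(\mathcal T_n^v),$$
and $Z_K(1)\to\kappa^{1/\beta}Z$ in distribution as $K\to\infty$, by Lemma 8. Theorem 3 follows from (5.12), Lemma 7 and [2, Theorem 3.2]. ∎
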